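# A Short Convergence Proof for Gradient Pricing with Reference Effects Under Logit Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Ying, Lavaei and Shen proved that two firms running online projected gradient ascent (OPGA) under logit demand with reference effects converge to the stationary Nash equilibrium (SNE). We derive their theorem from a single inequality. In a weighted maximum norm, the distance from the prices to the SNE, plus a small multiple of the gap between prices and reference prices, contracts in every period with a small step-size. The proof consists of one Jacobian row sum and two applications of the triangle inequality, and it holds for any number of firms. The same inequality gives their $\mathcal O(1/t)$ rate, every faster polynomial rate, and geometric convergence for small constant step-sizes.

## 1 Introduction

Consumers compare a posted price with the prices they remember, so each pricing decision affects later demand. When competing firms also cannot observe one another, a natural question is *whether following their own revenue gradients brings the market to a stable equilibrium.*

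Guo, Ying, Lavaei and Shen [1, Theorem 5.1] gave a positive answer for a duopoly with multinomial logit (MNL) demand. Their proof has two stages. The first splits the price space into four quadrants and, by contradiction and a strong induction with several cases, shows that the prices approach the SNE infinitely often. The second uses a Hessian computation to trap the prices near the SNE. Five lemmas support the argument, and the rate requires two more inductions.

This paper makes the following contributions.

1. *Analysis.* We replace both stages by one global Lyapunov inequality, Eq. (6). It requires no case distinction, no local analysis, and no preliminary proof that the reference prices track the prices. No result of [1] is used.
2. *Convergence.* We obtain [1, Theorem 5.1] for $n$ firms, without requiring monotone step-sizes.
3. *Rates.* The same inequality yields [1, Theorem 5.2] with explicit step-sizes, as well as faster rates.

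## 2 Related literature

**Learning with reference effects.** Golrezaei, Jaillet and Liang [3] study linear demand under parameter conditions that give diagonal dominance, with both decreasing and constant step-sizes. The closest work is [1], from which we take the model, the algorithm, and the recursion for the gap between price and reference price. Its journal version [2] treats oligopolies, sharper rates, loss aversion, firm-specific step-sizes and inexact gradients. We therefore claim no priority for allowing $n$ firms or firm-specific step-sizes. Our comparison of proofs is with [1], as we have not examined the supplement to [2] in detail.

**Diagonal dominance in price competition.** The dominance of own-price effects in logit log-profits is a classical tool for static games [4, 5]; see also [6] on uniqueness and stability. The sign inequality in [1, Lemma E.2] reflects the same structure. It is also standard that diagonal dominance makes a small gradient step contract in a weighted maximum norm [7, Chapter 3]. Recently, [10] used the uniform distance as a Lyapunov functional in a different class of pricing games.

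**Slow and fast dynamics.** Adding a slow error to a weighted fast error is the composite Lyapunov method of singular perturbation theory [8, Chapter 11]. Our contribution is the observation that these standard tools apply globally to OPGA and give its convergence directly.

## 3 Problem formulation

### 3.1 MNL demand with reference effects

There are $n$ firms, with $n=2$ in [1]. Prices $\mathbf p$ and reference prices $\mathbf r$ lie in $\mathcal P^n$, where $\mathcal P=[\underline p,\overline p]$ and $0<\underline p<\overline p$. Firm $i$ has parameters $a_i\in\mathbb R$, $b_i>0$ and $c_i\ge0$, and we write $\beta_i=b_i+c_i$. Its utility, demand and revenue are

$$
u_i=a_i-b_ip_i+c_i(r_i-p_i),\qquad d_i(\mathbf p,\mathbf r)=\frac{\exp(u_i)}{1+\sum_j\exp(u_j)},\qquad \Pi_i=p_id_i .
$$

Define

$$
D_i(\mathbf p,\mathbf r):=\frac{\partial\log\Pi_i}{\partial p_i}=\frac1{p_i}-\beta_i\big(1-d_i(\mathbf p,\mathbf r)\big),\qquad \mathbf F(\mathbf p):=\mathbf D(\mathbf p,\mathbf p). \tag{1}
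$$

Reference prices evolve by exponential smoothing with memory $\alpha\in[0,1)$. The model in [1] nominally allows $\alpha=1$, but this value must be excluded: the reference price then never moves, so the theorem fails unless it starts at the SNE. The proof in [1] also divides by $1-\alpha$.

### 3.2 Market equilibrium and stability

**Definition 3.1 (Stationary Nash equilibrium).** A point $\mathbf p^{\star\star}\in\mathcal P^n$ is an SNE if it is a Nash equilibrium of the single-period game with payoffs $\Pi_i(\cdot,\mathbf r)$ at $\mathbf r=\mathbf p^{\star\star}$.

**Proposition 3.1.** *There is exactly one SNE $\mathbf p^{\star\star}$, and every zero of $\mathbf F$ in $\mathcal P^n$ equals it. If $\beta_i\underline p\le1$ and $\beta_i\overline p\ge1+\exp(a_i-b_i\overline p)$ for all $i$, then $\mathbf F(\mathbf p^{\star\star})=\mathbf 0$.*

The proof is in Appendix A. The standing assumption of [1, Section 3.3 and Appendix B.1] is that the price range contains the solution of the first-order conditions, that is,

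$$
\mathbf F(\mathbf p^{\star\star})=\mathbf 0. \tag{2}
$$

We adopt it in Theorems 5.1 and 5.2 and remove it in Proposition 5.3.

## 4 No-regret learning: the OPGA algorithm

Starting from any $\mathbf p^0,\mathbf r^0\in\mathcal P^n$, with step-sizes $\eta^t\ge0$, OPGA [1, Algorithm 1] generates

$$
\mathbf p^{t+1}=\operatorname{Proj}\big(\mathbf p^t+\eta^t\,\mathbf D(\mathbf p^t,\mathbf r^t)\big),\qquad \mathbf r^{t+1}=\alpha\mathbf r^t+(1-\alpha)\mathbf p^t. \tag{3}
$$

Here $\operatorname{Proj}$ projects each coordinate onto $\mathcal P$. By Eq. (1), a firm needs only its own price, demand and sensitivities to perform its update.

We work with the norm and constant

$$
\|\mathbf x\|:=\max_i b_i|x_i|,\qquad \mu:=1/\overline p^{\,2}.
$$

The map $\operatorname{Proj}$ is nonexpansive in this norm because it is nonexpansive in each coordinate. Since $\mathbf D$ is smooth on a compact convex set, there is $L>0$ such that, for all $\mathbf p,\mathbf q,\mathbf r\in\mathcal P^n$,

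$$
\|\mathbf F(\mathbf p)-\mathbf F(\mathbf q)\|\le L\|\mathbf p-\mathbf q\|,\qquad \|\mathbf D(\mathbf p,\mathbf r)-\mathbf F(\mathbf p)\|\le L\|\mathbf r-\mathbf p\|. \tag{4}
$$

## 5 Convergence results

**Theorem 5.1 (Global convergence).** *Assume Eq. (2). If $\eta^t\to0$ and $\sum_t\eta^t=\infty$, then the paths $\mathbf p^t$ and $\mathbf r^t$ generated by Eq. (3) both converge to the unique SNE.*

Define the price error, the reference gap, and their combination by

$$
\varepsilon^t:=\|\mathbf p^t-\mathbf p^{\star\star}\|,\qquad g^t:=\|\mathbf r^t-\mathbf p^t\|,\qquad V^t:=\varepsilon^t+\frac{\mu}{2L}\,g^t. \tag{5}
$$

The theorem follows from the inequality

$$
V^{t+1}\le\Big(1-\frac{\mu\eta^t}{2}\Big)V^t\qquad\text{whenever}\qquad \eta^t\le\bar\eta:=\frac{1-\alpha}{\mu/2+L+2L^2/\mu}. \tag{6}
$$

Two observations lead to it.

- **The price error contracts, up to the gap.** When $\mathbf r=\mathbf p$, raising each $p_j$ by $s/b_j$ lowers all utilities by the same amount $s$. Every firm then loses demand to the no-purchase option. Thus own-price effects dominate in the norm $\|\cdot\|$, and a small gradient step is a contraction (Lemma E.1).
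- **The gap contracts, up to the price movement.** The gradient vanishes at the SNE, so the price movement is at most $\eta^tL(\varepsilon^t+g^t)$.

The complete proof is Appendix B together with Lemma E.1.

**Theorem 5.2 (Convergence rate).** *Assume Eq. (2), and let $\eta^t\le\bar\eta$ for all large $t$. There is a constant $C$ such that, for all $t\ge1$,*

$$
\|\mathbf p^t-\mathbf p^{\star\star}\|_2^2+\|\mathbf r^t-\mathbf p^{\star\star}\|_2^2\le C\exp\Big(-\mu\sum_{s<t}\eta^s\Big).
$$

*For any $k>0$, the choice $\eta^t=k\overline p^{\,2}/(t+1)$ makes the right-hand side at most $Ct^{-k}$. A constant step-size $\eta\in(0,\bar\eta]$ makes it $C\exp(-\mu\eta t)$.*

Taking $k=1$ gives [1, Theorem 5.2]. The constant $C$ depends on the model and the step-sizes. For constant step-sizes we get convergence to the SNE itself, whereas [1, Remark 5.3] describes convergence to a neighborhood.

The next extension is not needed for either theorem.

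**Proposition 5.3 (Binding bounds and firm-specific step-sizes).** *Theorem 5.1 holds without Eq. (2). It also holds when each firm uses its own step-sizes $\eta_i^t\ge0$ with $\eta_i^t\to0$ and $\sum_t\eta_i^t=\infty$.*

## 6 Conclusion and future work

For small step-sizes, each OPGA update shrinks a weighted distance between the market state $(\mathbf p,\mathbf r)$ and the SNE. This one fact gives both the convergence and the rates. It would be interesting to find an equally short argument for loss-averse consumers, where the gradient is discontinuous at $r_i=p_i$.

## Appendix A: Proof of Proposition 3.1

Each $\log\Pi_i$ is concave in $p_i$, because $D_i$ decreases in $p_i$ for fixed $\mathbf r$. Hence $\mathbf p$ is an SNE exactly when $F_i(\mathbf p)(q-p_i)\le0$ for all $i$ and all $q\in\mathcal P$. Every zero of $\mathbf F$ in $\mathcal P^n$ satisfies this condition. For any $\eta>0$, the condition is equivalent to

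$$
\mathbf p=\operatorname{Proj}\big(\mathbf p+\eta\mathbf F(\mathbf p)\big). \tag{7}
$$

For $\eta=1/L$, Lemma E.1 shows that the right-hand side is a contraction of $\mathcal P^n$. Banach's fixed point theorem gives existence and uniqueness.

Now assume the two bounds on $\mathcal P$. If $p_i=\underline p$, then $F_i\ge\beta_id_i>0$, which is impossible at an SNE. So $p_i^{\star\star}>\underline p$ and $F_i(\mathbf p^{\star\star})\ge0$, with equality unless $p_i^{\star\star}=\overline p$. In that last case,

$$
1-d_i\ge\frac1{1+\exp(a_i-b_i\overline p)}\ge\frac1{\beta_i\overline p},
$$

so $F_i(\mathbf p^{\star\star})\le0$ as well. $\square$

The single-period game at a fixed $\mathbf r$ is the instance of the model with parameters $(a_i+c_ir_i,\beta_i,0)$. It therefore has a unique Nash equilibrium $\mathbf p^\star(\mathbf r)$, and Definition 3.1 agrees with the definition $\mathbf p^\star(\mathbf p^{\star\star})=\mathbf p^{\star\star}$ in [1].

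## Appendix B: Proof of Theorem 5.1

Fix $t$ with $\eta:=\eta^t\le\bar\eta$, and note that $\bar\eta\le1/L$. Write $\mathbf D^t=\mathbf D(\mathbf p^t,\mathbf r^t)$.

The projection is nonexpansive and fixes $\mathbf p^{\star\star}$, and $\mathbf F(\mathbf p^{\star\star})=\mathbf 0$. By Lemma E.1 and Eq. (4),

$$
\varepsilon^{t+1}\le\|\mathbf p^t+\eta\mathbf F(\mathbf p^t)-\mathbf p^{\star\star}\|+\eta\|\mathbf D^t-\mathbf F(\mathbf p^t)\|\le(1-\mu\eta)\,\varepsilon^t+\eta Lg^t. \tag{8}
$$

Next, $\mathbf r^{t+1}-\mathbf p^{t+1}=\alpha(\mathbf r^t-\mathbf p^t)-(\mathbf p^{t+1}-\mathbf p^t)$, and the projection fixes $\mathbf p^t$. Since $\mathbf D^t=(\mathbf D^t-\mathbf F(\mathbf p^t))+(\mathbf F(\mathbf p^t)-\mathbf F(\mathbf p^{\star\star}))$, Eq. (4) gives

$$
g^{t+1}\le\alpha g^t+\eta\|\mathbf D^t\|\le\alpha g^t+\eta L(g^t+\varepsilon^t). \tag{9}
$$

Adding $\mu/(2L)$ times Eq. (9) to Eq. (8),

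$$
V^{t+1}\le\Big(1-\frac{\mu\eta}2\Big)\varepsilon^t+\Big(\alpha+\eta L+\frac{2\eta L^2}{\mu}\Big)\frac{\mu}{2L}\,g^t\le\Big(1-\frac{\mu\eta}2\Big)V^t,
$$

where the last step is the condition $\eta\le\bar\eta$. This proves Eq. (6).

Choose $T$ such that $\eta^t\le\bar\eta$ for all $t\ge T$. Then

$$
V^t\le V^T\exp\Big(-\frac\mu2\sum_{s=T}^{t-1}\eta^s\Big),\qquad t\ge T. \tag{10}
$$

The sum diverges, so $\varepsilon^t\to0$ and $g^t\to0$. Hence $\mathbf p^t\to\mathbf p^{\star\star}$ and $\mathbf r^t\to\mathbf p^{\star\star}$. $\square$

## Appendix C: Proof of Theorem 5.2

Eq. (10) used only that $\eta^t\le\bar\eta$ for $t\ge T$. Both Euclidean distances are at most a constant multiple of $V^t$. Square Eq. (10) and absorb the first $T$ periods into $C$. The bound $Ct^{-k}$ follows from $\sum_{s<t}1/(s+1)\ge\log t$. $\square$

## Appendix D: Proof of Proposition 5.3

We use the averaging argument familiar from asynchronous iterations [9]. Since $\mathbf D$ is bounded, the first inequality in Eq. (9) becomes $g^{t+1}\le\alpha g^t+o(1)$. The sequence $g^t$ is bounded and $\alpha<1$, so $g^t\to0$.

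By Lemma E.1, the map $\mathbf S(\mathbf p)=\mathbf p+\mathbf F(\mathbf p)/L$ is Lipschitz with constant $\rho=1-\mu/L<1$. Put $\lambda_i^t=L\eta_i^t$, which is at most $1$ for large $t$. Then

$$
p_i+\eta_i^tF_i(\mathbf p)=(1-\lambda_i^t)p_i+\lambda_i^tS_i(\mathbf p).
$$

Let $\varepsilon_i^t=b_i|p_i^t-p_i^{\star\star}|$. Comparing firm $i$'s update with coordinate $i$ of Eq. (7), and using Eq. (4), we get for large $t$

$$
\varepsilon_i^{t+1}\le(1-\lambda_i^t)\,\varepsilon_i^t+\lambda_i^t(\rho\,\varepsilon^t+g^t).
$$

Let $E=\limsup_t\varepsilon^t<\infty$ and take any $z>\rho E$. For large $t$ we have $\rho\varepsilon^t+g^t\le z$, and therefore

$$
(\varepsilon_i^{t+1}-z)_+\le(1-\lambda_i^t)(\varepsilon_i^t-z)_+ .
$$

Since $\sum_t\lambda_i^t=\infty$, it follows that $\limsup_t\varepsilon_i^t\le z$ for every $i$. Thus $E\le\rho E$, so $E=0$. $\square$

## Appendix E: Supporting lemma

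**Lemma E.1 (Contraction).** *For $0\le\eta\le1/L$ and $\mathbf p,\mathbf q\in\mathcal P^n$,*

$$
\big\|\big(\mathbf p+\eta\mathbf F(\mathbf p)\big)-\big(\mathbf q+\eta\mathbf F(\mathbf q)\big)\big\|\le(1-\mu\eta)\,\|\mathbf p-\mathbf q\|.
$$

*Proof.* When $\mathbf r=\mathbf p$, the utilities are $u_j=a_j-b_jp_j$. Writing $d_j=d_j(\mathbf p,\mathbf p)$, the Jacobian $J$ of $\mathbf p\mapsto\mathbf p+\eta\mathbf F(\mathbf p)$ has entries

$$
J_{ii}=1-\frac{\eta}{p_i^2}-\eta\beta_ib_id_i(1-d_i),\qquad J_{ij}=\eta\beta_ib_jd_id_j\quad(j\ne i).
$$

Eq. (4) gives $|\partial F_i/\partial p_i|\le L$, so all entries are nonnegative. The operator norm of $J$ induced by $\|\cdot\|$ is its largest weighted row sum, and

$$
\sum_j\frac{b_i}{b_j}J_{ij}=1-\frac{\eta}{p_i^2}-\eta\beta_ib_id_i\Big(1-\sum_jd_j\Big)\le1-\mu\eta,
$$

because $\sum_jd_j<1$ and $p_i\le\overline p$. Integrating along the segment from $\mathbf q$ to $\mathbf p$ proves the claim. $\square$

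## Limitations

As in [1], the reference effects are symmetric and the gradients are exact. The constants $\mu$ and $\bar\eta$ are worst-case values over the whole price range and may be conservative. The rates in Theorem 5.2 are proved only under Eq. (2) and with a common step-size.
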